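\documentclass[10pt, reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\re}{\mathrm{Re}\,}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Op}{Op}

\title[The time-harmonic Dirichlet problem for the focusing NLS equation]{The time-harmonic Dirichlet problem for the focusing nonlinear Schr\"odinger equation on the half-line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the focusing nonlinear Schr\"odinger equation on $x \geq 0$ with a Dirichlet value that approaches $\alpha e^{i\omega t}$, where $\omega > \alpha^2$. This boundary condition is not linearizable, and the amplitude $\alpha$ is not assumed to be small. We prove that the decreasing stationary one-soliton with this boundary value is asymptotically stable under perturbations in $H^1(\RR_+)$, and that the unknown Neumann value approaches $-\alpha\sqrt{\omega-\alpha^2}\,e^{i\omega t}$. The same conclusion holds for zero initial data if the forcing is switched on slowly. These results cover every ratio $\omega/\alpha^2>1$ outside an explicit sequence contained in $(1,1.005)$. We also show that they do not extend to arbitrary initial data: for every $\omega>\alpha^2$ there are multi-soliton solutions whose Dirichlet value is exactly $\alpha e^{i\omega t}$ and whose Neumann value is not asymptotically periodic.
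\end{abstract}

\maketitle

\section{Introduction}

The focusing nonlinear Schr\"odinger (NLS) equation
\begin{equation}\label{NLS}
iu_t+u_{xx}+2|u|^2u=0
\end{equation}
is a basic model for wave envelopes in nonlinear media, and on the line it is solved by the inverse scattering transform \cite{ZS1972}. On the half-line $x\geq 0$, the unified transform of Fokas \cite{F2002, FIS2005} expresses $u$ through a Riemann--Hilbert problem. The data of that problem involve both $u(0,t)$ and $u_x(0,t)$, of which only one can be prescribed.

For linearizable boundary conditions the unknown boundary value can be eliminated. The main example is the Robin condition, for which the stationary one-solitons were analyzed by Deift and Park \cite{DP2011} and by Lee and Lenells \cite{LL2021}. The latter paper asks for a treatment of boundary conditions that are not linearizable. For decaying boundary data, results of this kind can be found in \cite{AK2015, X2026a, X2026b}.

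This paper concerns the simplest non-decaying data,
\begin{equation}\label{single}
u(0,t)\sim\alpha e^{i\omega t},\qquad t\to\infty,\qquad \alpha>0.
\end{equation}
Boutet de Monvel, Kotlyarov, and Shepelsky \cite{BKS2009} showed that there is a solution satisfying \eqref{single} and $u_x(0,t)\sim ce^{i\omega t}$ precisely when
\[
\omega\geq\alpha^2,\ \ c=\pm\alpha\sqrt{\omega-\alpha^2},\qquad\text{or}\qquad \omega\leq-6\alpha^2,\ \ c=i\alpha\sqrt{|\omega|+2\alpha^2}.
\]
In that work, and in \cite{BIK2009, LF2015}, the asymptotic periodicity of the Neumann value is a hypothesis. There is numerical \cite{BKSZ2010} and perturbative \cite{LF2015b} evidence for it. Whether it follows from the prescribed data is listed as an open problem in the recent survey \cite{AK2026}. We address this problem for $\omega>\alpha^2$, the range in which the boundary supports a stationary soliton.

\subsection{Description of main results}
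Theorem \ref{stabilityth} states that the decreasing stationary one-soliton with boundary value $\alpha e^{i\omega t}$ attracts all nearby solutions, and it determines their Neumann values for large $t$. No assumption is made on the Neumann value, on the spectral functions, or on the linearized equation. Theorem \ref{switchth} reaches the same conclusion for a medium that is initially at rest and is slowly brought up to the amplitude $\alpha$. It also shows that the solution is unbounded when $\alpha^2>\omega$. This confirms for \eqref{NLS} the supratransmission threshold predicted in \cite{GL2002, ADGLT2010}. Theorem \ref{breatherth} shows by an explicit formula that for general initial data the Neumann value need not be asymptotically periodic.

The convergence statements exclude a sequence of ratios $\omega/\alpha^2$ that starts at $1.0042\ldots$ and decreases to $1$. We have not been able to treat these ratios or the endpoint $\omega=\alpha^2$. The proof uses compactness and gives no rate of convergence.

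\subsection{Methods}
We follow the compactness--rigidity strategy of Martel and Merle \cite{MM2001}, but carry it out on the boundary $x=0$ by means of the $t$-part of the Lax pair. There are three steps.

First, we show that limits of the boundary values as $t\to\infty$ carry no radiation: their Weyl function continues analytically through the continuous spectrum. This is a non-self-adjoint relative of Remling's theorem \cite{R2011}, which suggested it. Our proof rests on a subharmonicity estimate of Domar type \cite{D1957}.

Second, if the soliton were not attracting, such limits would accumulate at it. Rescaling each harmonic separately, we obtain from them a nontrivial formal series solution of a pair of Riccati equations.

Third, we prove that no such formal solution exists. The difficult range is $1<\omega/\alpha^2<\sqrt5-1$. There the soliton has an internal mode, whose frequency tends to zero as $\omega/\alpha^2\to1$, so the first harmonic able to radiate has arbitrarily high order. That it does radiate is the Fermi golden rule condition of \cite{S1993, SW1999}; see \cite{G2007, CM2024} for higher orders. Conditions of this kind are usually assumed or checked numerically. We verify ours at every order, using a positivity property that appears after one step of the continued fraction expansion of the Weyl function.

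Theorem \ref{breatherth} comes from a Darboux transformation \cite{MS1991} that preserves the Dirichlet value when no mass crosses the boundary. Its boundary matrix resembles the time-dependent one of Zambon \cite{Z2014}.

\subsection{Organization of the paper}
Section \ref{mainsec} contains the statements. The three steps are carried out in Sections \ref{spectralsec}, \ref{formalsec}, and \ref{rigiditysec}, and are combined in Section \ref{asymsec}. Appendix \ref{energyapp} collects the energy estimates. Appendix \ref{breatherapp} contains the proof of Theorem \ref{breatherth}.

\subsection{Notation}
\begin{enumerate}[$-$]
\item $\RR_+=[0,\infty)$, and $C$ denotes a constant whose value may vary.
\item $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices. For a matrix $A$, $\|A\|$ is the operator norm and $A^*$ is the adjoint. For $\psi=(b,a)^T$ we put $\psi^\perp=(-\bar a,\bar b)^T$.
\item $D=i\partial_t$, so that $\chi(D)e^{-i\xi t}=\chi(\xi)e^{-i\xi t}$. A \emph{cutoff} is a function in $\CC+C_c^\infty(\RR)$. If $\chi$ is a cutoff, then $\chi(D)$ is bounded on $L^\infty(\RR)$.
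\end{enumerate}

\subsection{Definition of global solutions}
We write the initial and boundary conditions as
\begin{equation}\label{data}
u(x,0)=u_0(x),\qquad u(0,t)=g(t)e^{i\omega t},
\end{equation}
and always assume that $u_0\in H^2(\RR_+)$, $g\in C^2(\RR_+)$, and $u_0(0)=g(0)$. By a theorem of Carroll and Bu \cite{CB1991}, the problem \eqref{NLS}, \eqref{data} then has a unique solution in $C(\RR_+,H^2(\RR_+))\cap C^1(\RR_+,L^2(\RR_+))$. We call it the \emph{global solution}.

\section{Main results}\label{mainsec}

Let $\omega>\alpha^2>0$. Define $\phi>0$ by $\sqrt\omega\sech\phi=\alpha$ and set
\[
Q(x)=\sqrt\omega\sech(\sqrt\omega\,x+\phi),\qquad c=Q'(0)=-\alpha\sqrt{\omega-\alpha^2}.
\]
Then $e^{i\omega t}Q(x)$ solves \eqref{NLS} and has Dirichlet value $\alpha e^{i\omega t}$.

\begin{definition}\upshape\label{exceptionaldef}
For each integer $N\geq2$, let $\tau_N$ be the positive root of
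\[
\big(\tau+\sqrt{1-1/N}\big)\big(\tau+\sqrt{1+1/N}\big)=1-\tau^2 .
\]
The numbers $1/(1-\tau_N^2)$ are called \emph{exceptional}. They decrease to $1$, and the largest is $1.0042\ldots$.
\end{definition}

\subsection{Asymptotic theorems}

\begin{theorem}[Long-time asymptotics: near the stationary one-soliton]\label{stabilityth}
Suppose that $\omega>\alpha^2>0$ and that $\omega/\alpha^2$ is not exceptional. There is a $\delta>0$ with the following property. If
\begin{equation}\label{small}
\|u_0-Q\|_{H^1(\RR_+)}\leq\delta,\qquad \lim_{t\to\infty}g(t)=\alpha,\qquad \sum_{n=0}^\infty\max_{[n,n+1]}|\dot g|\leq\delta,
\end{equation}
then the global solution satisfies, as $t\to\infty$,
\begin{align}
&e^{-i\omega t}u(\cdot,t)\to Q\quad\text{uniformly on compact subsets of $\RR_+$},\label{localconv}\\
&\int_t^{t+1}\big|u_x(0,t')-ce^{i\omega t'}\big|^2dt'\to0.\label{neumannconv}
\end{align}
\end{theorem}
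\begin{proof}
See Section \ref{stabilityproof}.
\end{proof}

\begin{theorem}[Long-time asymptotics: zero initial data]\label{switchth}
Let $\alpha,\omega>0$. Let $\rho:\RR_+\to[0,1]$ be a $C^2$ function with $\rho(0)=0$ and $\rho=1$ on $[1,\infty)$. Let $u$ be the global solution with $u_0=0$ and $g(t)=\alpha\rho(t/t_0)$.
\begin{enumerate}[$(a)$]
\item If $\omega>\alpha^2$ and $\omega/\alpha^2$ is not exceptional, then \eqref{localconv} and \eqref{neumannconv} hold for all sufficiently large $t_0$.
\item If $\omega<\alpha^2$, then $\liminf_{t\to\infty}t^{-1}\|u(\cdot,t)\|_{H^1}^2>0$ for every $t_0>0$.
\end{enumerate}
\end{theorem}
\begin{proof}
See Section \ref{switchproof}.
\end{proof}

\subsection{Failure of asymptotic periodicity for general initial data}

\begin{theorem}[Breathers with a single exponential Dirichlet value]\label{breatherth}
Let $\omega>\alpha^2>0$ and $0<\varkappa<2|c|$. For either choice of sign there is a smooth solution of \eqref{NLS} on $\RR^2$, of Schwartz class in $x$, such that
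\begin{equation}\label{breather}
u(0,t)=\alpha e^{i\omega t},\qquad
u_x(0,t)=\pm\bigg(c+\frac{\varkappa^2}{2|c|+\sqrt{4c^2-\varkappa^2}\,\cos\varkappa t}\bigg)e^{i\omega t}.
\end{equation}
If $\varkappa/\omega$ is irrational, then $u_x(0,t)$ is not asymptotic to any periodic function.
\end{theorem}
\begin{proof}
See Appendix \ref{breatherapp}.
\end{proof}

\begin{remark}\upshape
With the lower sign and $\varkappa\uparrow2|c|$, the Neumann value in \eqref{breather} tends uniformly to $ce^{i\omega t}$. So the first condition in \eqref{small} cannot be replaced by closeness of the boundary values to those of the soliton.
\end{remark}

By scaling we assume from now on that $\omega=1$. We put $v=e^{-it}u$, so that
\begin{equation}\label{veq}
iv_t+v_{xx}-v+2|v|^2v=0,\qquad v(0,t)=g(t),\qquad h(t):=v_x(0,t).
\end{equation}
For $\alpha<1$ we write $\tau=\sqrt{1-\alpha^2}$. Then $c=-\alpha\tau$.

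\section{Properties of the spectral functions}\label{spectralsec}

In this section $v$ is any global solution of \eqref{veq} that is bounded in $H^1(\RR_+)$ and satisfies $g(t)\to\alpha$ and $\sup_t\|h\|_{L^2(t,t+1)}<\infty$.

\subsection{The Lax pair}
Equation \eqref{veq} is the compatibility condition of
\begin{equation}\label{lax}
\psi_x=\begin{pmatrix}s&-v\\ \bar v&0\end{pmatrix}\psi,\qquad
i\psi_t=\mathsf H\psi,\qquad
\mathsf H=\begin{pmatrix}1-s^2-|v|^2&sv+v_x\\-s\bar v+\bar v_x&|v|^2\end{pmatrix}.
\end{equation}
Here $s=-2ik$ in terms of the usual spectral parameter, so the continuous spectrum is $i\RR$.

\begin{lemma}\label{jostlemma}
For $\re s>0$ the $x$-part of \eqref{lax} has a unique solution $\psi=(b,a)^T$ that tends to $(0,1)^T$ as $x\to\infty$. It is analytic in $s$, depends continuously on $v(\cdot,t)\in L^2$ locally uniformly in $s$, solves the $t$-part, and satisfies
\begin{equation}\label{jostbounds}
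|\psi|\leq1,\qquad |b|\leq\frac{\|v\|_{L^2}}{\sqrt{2\re s}},\qquad |a-1|\leq\frac{\|v\|_{L^2}^2}{\re s}.
\end{equation}
\end{lemma}
\begin{proof}
The integral equations are $b(x)=\int_x^\infty e^{-s(x'-x)}va\,dx'$ and $a(x)=1-\int_x^\infty\bar vb\,dx'$. The resulting operator acting on $a\in L^\infty(X,\infty)$ has norm at most $\|v\|_{L^2(X,\infty)}^2/\re s$. We solve by iteration for large $X$ and continue to $x=0$ by the differential equation. Every solution satisfies $\partial_x|\psi|^2=2\re s\,|b|^2\geq0$. This gives uniqueness and $|\psi|\leq1$, and the other two bounds follow. Finally, $i\psi_t-\mathsf H\psi$ solves the $x$-part and vanishes at $x=\infty$, so it is zero.
\end{proof}

Unless $x$ is displayed, $\psi(s,t)$, $a(s,t)$, $b(s,t)$ denote values at $x=0$. For $v=Q$ we have $\psi=(\alpha,s+\tau)^T/(s+1)$. Let $\Phi(t,t';s)$ be the propagator of the $t$-part at $x=0$. It is entire in $s$ and unitary for $s\in i\RR$.

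\subsection{A uniform bound on the propagator}
The next lemma is a simple case of Domar's theorem \cite{D1957}. The short proof is the classical argument of Hardy and Littlewood.

\begin{lemma}\label{domarlemma}
Let $U\geq0$ be subharmonic near the closed unit disk. If $U(z)\leq K|\re z|^{-n}$ with $n \geq 1$, then $U\leq C(n,r)K$ on $\{|z|\leq r\}$ for each $r<1$.
\end{lemma}
\begin{proof}
Put $p=1/(2n)$ and let $z_0$ maximize $(1-|z|)^{2/p}U(z)$. On the disk about $z_0$ of radius $\varrho=(1-|z_0|)/2$ we have $U\leq CU(z_0)$. The mean value inequality gives $U(z_0)\leq C\varrho^{-2}U(z_0)^{1-p}\int U^p$. Since $\int U^p\leq CK^p$, we get $\varrho^{2/p}U(z_0)\leq CK$.
\end{proof}

Fix $\sigma_0>0$ and a real $\zeta$ with $|\zeta|\geq\sigma_0$. Put
\[
B_r=\{|s-i\zeta|<r|\zeta|\},\qquad B_r^+=B_r\cap\{\re s>0\},\qquad \sigma=\re s/|\zeta|.
\]
For an interval $I=[t_1,t_2]$, let $T_I=\Phi(t_2,t_1)$ if $\zeta>0$ and $T_I=\Phi(t_1,t_2)$ if $\zeta<0$. The constants in the rest of this section depend only on $\sigma_0$ and $\sup_t\|v\|_{H^1}$. On $B_{3/4}^+$ we have
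\begin{equation}\label{detbound}
|\det T_I|=e^{-|\im s^2||I|}\leq e^{-\zeta^2\sigma|I|/2},\qquad \|\mathsf H-\mathsf H^*\|\leq C\zeta^2\sigma .
\end{equation}
The Neumann value does not appear in $\mathsf H-\mathsf H^*$.

\begin{lemma}\label{upperlemma}
There is a $C_0$ such that $\|T_I(s)\|\leq e^{C_0\sigma}$ for all $s\in B_{1/4}^+$ and all $I\subset\RR_+$.
\end{lemma}
\begin{proof}
The function $W_t=-\log|a(\cdot,t)|$ is nonnegative and superharmonic for $\re s>0$. By \eqref{jostbounds}, $W_t(C|\zeta|)\leq1$ for a suitable $C$. Map the half-plane onto a disk centered at the image of $C|\zeta|$. The mean value inequality then gives the area bound
\begin{equation}\label{Wbound}
\int_{B_1^+}W_t\leq C\zeta^2,\qquad t\geq0.
\end{equation}
Let $s_*\in B_{1/2}^+$, let $\sigma_*=\re s_*/|\zeta|$, and let $B$ be the disk about $s_*$ of radius $\frac14\re s_*$. The weak Harnack inequality, which in the plane holds with every finite exponent \cite[Theorem 8.18]{GT2001}, yields
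\begin{equation}\label{Wcube}
\frac1{|B|}\int_BW_t^3\leq C\big(\inf_BW_t\big)^3\leq C\sigma_*^{-6}.
\end{equation}

Assume that $\zeta>0$; for $\zeta<0$ one reverses time. Let $s\in B$ and let $\varphi$ solve the $t$-part with $|\varphi(t_1)|=1$. Write $\varphi=\kappa\psi+d\,\psi^\perp/|\psi|^2$. Then $d=\det(\psi,\varphi)$, so $|d(t)|\leq e^{-\zeta^2\sigma(t-t_1)/2}$. Also $|\kappa(t_1)|\leq|\psi(t_1)|^{-1}$, and differentiation of $\kappa=\langle\varphi,\psi\rangle/|\psi|^2$ gives
\[
|\dot\kappa|\leq\|\mathsf H-\mathsf H^*\|\,|d|\,|\psi|^{-2}.
\]
Divide $I$ at the points $t^{(j)}=t_1+j/(\zeta^2\sigma_*)$, $j\geq0$. By \eqref{detbound}, $|\psi|$ varies by at most a constant factor on each piece. Hence $\|T_I\|\leq C\sum_j\exp(2W_{t^{(j)}}-j/3)$, and so
\[
\log^+\|T_I\|\leq C+\max_j\big(2W_{t^{(j)}}-j/6\big)\leq C+C\sum_j\frac{W_{t^{(j)}}^3}{(1+j)^2}\qquad\text{on } B.
\]
The left side is subharmonic. Averaging over $B$ and using \eqref{Wcube}, we obtain $\log^+\|T_I(s_*)\|\leq C\sigma_*^{-6}$.

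Since $T_I$ is unitary on $i\RR$, the function $\log^+\|T_I\|$, extended by zero to $\re s\leq0$, is subharmonic. By Lemma \ref{domarlemma} it is bounded by $C$ on $B_{1/3}$. Comparison with the harmonic measure of the circular part of $\partial B_{1/3}^+$ finishes the proof.
\end{proof}

\subsection{Limits as $t\to\infty$}
Every sequence $t_n\to\infty$ has a subsequence along which $h(t_n+\cdot)$ converges weakly in $L^2_{\mathrm{loc}}(\RR)$ to some $h_\infty$, and $\psi(s,t_n+t)$ converges locally uniformly to some $\psi_\infty(s,t)$. We call $(h_\infty,\psi_\infty)$ a \emph{limit} of $v$. The propagators converge locally uniformly to the propagator $\Phi_\infty$ of the $t$-part with boundary values $(\alpha,h_\infty)$. The function $\psi_\infty$ solves this limiting equation for $t\in\RR$ and obeys \eqref{jostbounds} with $\sup_t\|v\|_{L^2}$ in place of $\|v\|_{L^2}$. We define $T_I^\infty$ from $\Phi_\infty$ as before.

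\begin{lemma}\label{lowerlemma}
For $s\in B_{1/4}^+$ and every compact interval $I\subset\RR$, we have $e^{-C_0\sigma}\leq\|T_I^\infty(s)\|\leq e^{C_0\sigma}$.
\end{lemma}
\begin{proof}
The upper bound follows from Lemma \ref{upperlemma}. If the lower bound fails, there are a disk $B\subset B_{1/4}^+$ and $\theta<1$ such that $e^{C_0\sigma}\|T_{t_n+I}\|\leq\theta$ on $B$ for all large $n$. Choose $k$ disjoint intervals $t_n+I$ of this kind and let $J$ be their convex hull. Applying Lemma \ref{upperlemma} to the gaps, we find $\|T_J\|\leq\theta^k$ on $B$. But $T_J$ carries $\psi$ from one endpoint of $J$ to the other endpoint $t$, so $\|T_J\|\geq|a(\cdot,t)|$. Thus $W_t\geq k\log(1/\theta)$ on $B$, which contradicts \eqref{Wbound} for large $k$.
\end{proof}

\begin{proposition}[Limits do not radiate]\label{projprop}
For each $t\in\RR$ there is a rank one projection $\Pi(s,t)$, analytic in $s\in B_{1/4}$, such that $\|\Pi\|\leq C$ and $\Pi\psi_\infty=\psi_\infty$ on $B_{1/4}^+$.
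\end{proposition}
\begin{proof}
Assume again that $\zeta>0$. By Montel's theorem, along a sequence $L\to\infty$ the matrices $T^\infty_{[t-L,t]}$ and $T^\infty_{[t,t+L]}$ converge on $B_{1/4}^+$ to analytic functions $T_-$ and $T_+$. By \eqref{detbound} and Lemma \ref{lowerlemma},
\[
\det T_\pm=0,\qquad\|T_\pm\|\leq e^{C_0\sigma},\qquad\|T_+T_-\|\geq e^{-C_0\sigma}.
\]
So the projection $\Pi$ onto the range of $T_-$ along the kernel of $T_+$ is well defined and analytic, and
\[
\|\Pi\|=\frac{\|T_+\|\,\|T_-\|}{\|T_+T_-\|}\leq e^{3C_0\sigma}.
\]
Therefore $\|\Pi-\Pi^*\|^2=\|\Pi\|^2-1\to0$ as $\sigma\to0$. The Schwarz reflection principle extends $\Pi$ to $B_{1/4}$ by $\Pi(-\bar s)=\Pi(s)^*$. Finally, $\psi_\infty(t)=T^\infty_{[t-L,t]}\psi_\infty(t-L)$ and $|\psi_\infty|\leq1$, so $\psi_\infty(t)$ lies in the range of $T_-$.
\end{proof}

\section{Construction of a formal solution}\label{formalsec}

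Let $\mathcal S=\{s\neq0:|\arg s|<\frac\pi2+\frac15\}$. A \emph{closed sector} is a set $\{|s|\geq\sigma_0,\ |\arg s|\leq\theta\}$ with $\sigma_0>0$ and $\theta<\frac\pi2+\frac15$. For a limit with Neumann value $h$, the Weyl function $m=b/a$ satisfies
\begin{equation}\label{riccati}
Dm=\mathcal R(m,h,\bar h),\qquad \mathcal R(m,h,\tilde h):=(1-s^2-2\alpha^2)m+s\alpha(1+m^2)+h-\tilde hm^2 .
\end{equation}
The soliton corresponds to $h=c$ and $m=m_0(s):=\alpha/(s+\tau)$. For $\lambda\in\RR$ put
\[
\Delta(\lambda)=1-m_0(\sqrt{1-\lambda})^2\,m_0(\sqrt{1+\lambda})^2 .
\]
The product $(\sqrt{1-\lambda}+\tau)(\sqrt{1+\lambda}+\tau)$ is not real for $|\lambda|>1$. On $[0,1]$ it decreases strictly from $(1+\tau)^2$ to $\tau(\sqrt2+\tau)$. So if $\tau(\sqrt2+\tau)<\alpha^2$, the zeros of $\Delta$ are $\pm\nu$, where $\nu\in(0,1)$ is determined by
\begin{equation}\label{nudef}
(\sqrt{1-\nu}+\tau)(\sqrt{1+\nu}+\tau)=\alpha^2 .
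\end{equation}
In this case we put $\mathcal C=\{\nu,1\}$. Otherwise $\Delta$ has no zeros except possibly $\pm1$, and we put $\mathcal C=\{1\}$. The number $\nu$ is the frequency of the internal mode, and $1$ is the edge of the continuous spectrum of the linearized equation. The ratio $1/\alpha^2$ is exceptional exactly when $\nu$ exists and $1/\nu$ is an integer.

Let $\Gamma=\{\xi_1<\xi_2<\cdots\}$ be the additive semigroup generated by $\mathcal C$, and let $\mathcal Dz^\xi=\xi z^\xi$.

\begin{definition}\upshape\label{formaldef}
A \emph{formal solution} consists of formal series
\[
h=c+\sum_{\xi\in\Gamma}h_\xi z^\xi,\quad \tilde h=c+\sum_{\xi\in\Gamma}\tilde h_\xi z^\xi,\quad m=m_0+\sum_{\xi\in\Gamma}m_\xi z^\xi,\quad \tilde m=m_0+\sum_{\xi\in\Gamma}\tilde m_\xi z^\xi,
\]
where $h_\xi,\tilde h_\xi\in\CC$ and $m_\xi,\tilde m_\xi$ are analytic in $\mathcal S$, such that
\begin{equation}\label{formaleq}
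\mathcal Dm=\mathcal R(m,h,\tilde h),\qquad-\mathcal D\tilde m=\mathcal R(\tilde m,\tilde h,h).
\end{equation}
It is \emph{nontrivial} if $(h_\xi,\tilde h_\xi)\neq(0,0)$ for some $\xi\in\mathcal C$.
\end{definition}

\begin{proposition}\label{formalprop}
Suppose that there are solutions $v_n$ satisfying \eqref{small} with $\delta=\delta_n\to0$, each of which has a limit $(h_n,\psi_n)$ with $h_n\not\equiv c$. Then a nontrivial formal solution exists.
\end{proposition}

The proof occupies the rest of this section. We drop the index $n$; the symbols $O$ and $o$ refer to $n\to\infty$. Put
\[
f=h-c,\qquad\mu=m-m_0,\qquad\kappa=\sup_{t\in\RR}\|f\|_{L^2(t,t+1)} .
\]
By Lemma \ref{orbitallemma}, $\sup_t\|v-Q\|_{H^1}=o(1)$ and $\kappa=o(1)$. In particular, the constants of Section \ref{spectralsec} do not depend on $n$.

\subsection{Estimates for the Weyl function}

\begin{lemma}\label{mulemma}
Let $K$ be a closed sector. For large $n$, $\mu(\cdot,t)$ extends analytically to $K$ and satisfies $|\mu|\leq C\kappa/|s|$ on $K\times\RR$. Moreover,
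\begin{equation}\label{mueq}
(D-1+s^2)\mu=f-m_0^2\bar f+F,\qquad F:=\alpha(s+\tau)\mu^2-(2m_0\mu+\mu^2)\bar f .
\end{equation}
\end{lemma}
\begin{proof}
On closed sectors with $\theta<\pi/2$, Lemma \ref{jostlemma} gives $\mu=o(1)$ uniformly. The row vector $(1,-m_0)\Pi$ is therefore bounded on $B_{1/4}$ and $o(1)$ on a subdisk of fixed relative size and position. By the two constants theorem it is $o(1)$ on $B_r$ for each $r<1/4$, uniformly in $t$ and $|\zeta|\geq\sigma_0$. As $\|\Pi\|\geq1$, the range of $\Pi$ is spanned by a vector $(m,1)^T$ with $m$ analytic and $m-m_0=o(1)$. This extends $\mu$ to every closed sector, with $\mu=o(1)$ uniformly. By analytic continuation $\Phi_\infty$ transports these lines. Hence \eqref{riccati} persists, and it is equivalent to \eqref{mueq}.

Work now in a closed sector slightly larger than $K$, with $\theta>\pi/2$. Let $Y(s)=\sup_t|\mu(s,t)|$ and $\vartheta=|\im s^2|/|s|^2$. If $\vartheta>0$, the bounded function $\mu(s,\cdot)$ is the convolution of the right side of \eqref{mueq} with a kernel bounded by $e^{-\vartheta|s|^2|t|}$. It follows that
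\[
\vartheta Y\leq C_1(\kappa/|s|+Y^2).
\]
On the set where $\vartheta^2>4C_1^2\kappa/|s|$, this excludes the value $Y=\vartheta/(2C_1)$. For large $n$, each circular arc of this set meets one of four fixed rays, on which $Y=o(1)$. By continuity $Y<\vartheta/(2C_1)$ on the whole set, and so $Y\leq2C_1\kappa/(\vartheta|s|)$ there. Off the set we have $Y\leq1\leq4C_1^2\kappa/(\vartheta^2|s|)$. Thus $|s\mu|\leq C\kappa\vartheta^{-2}$ everywhere. Lemma \ref{domarlemma}, applied in disks centered on the axes with radius proportional to $|s|$, removes the factor $\vartheta^{-2}$.
\end{proof}

\subsection{A representation of the Neumann value}
For $G(\lambda,t)$ smooth and compactly supported in $\lambda\in\RR$, with all $\lambda$-derivatives uniformly locally integrable in $t$, define
\[
(\Op G)(t)=\frac1{2\pi}\int_\RR\bigg(\int_\RR e^{-i\lambda(t-t')}G(\lambda,t')\,d\lambda\bigg)dt' .
\]
Then $\Op(\chi(\lambda)f)=\chi(D)f$. An integration by parts in $t'$ shows that $\Op((D-\lambda)G)=0$. Consequently
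\begin{equation}\label{local}
\Op G=\Op(\chi_*(D)G)
\end{equation}
if the cutoff $\chi_*$ equals $1$ near the $\lambda$-support of $G$. Indeed, $1-\chi_*(D)$ is then $D-\lambda$ times a convolution with an integrable kernel that depends smoothly on $\lambda$.

Let $\tilde\mu(s,t)=\overline{\mu(\bar s,t)}$ and $\tilde F(s,t)=\overline{F(\bar s,t)}$. Take \eqref{mueq} at $s=\sqrt{1-\lambda}$ and add $m_0(s)^2$ times the conjugate equation at $\tilde s=\sqrt{1+\lambda}$. The result is
\[
(D-\lambda)\big(\mu(s)-m_0(s)^2\tilde\mu(\tilde s)\big)=\Delta(\lambda)f+G,\qquad G:=F(s)+m_0(s)^2\tilde F(\tilde s).
\]
For every $\chi\in C_c^\infty$ that vanishes near $\pm\mathcal C$ we therefore have
\begin{equation}\label{representation}
\chi(D)f=-\Op(\chi G/\Delta).
\end{equation}

Now let $\chi$ be any cutoff that vanishes near $\pm\mathcal C$, and split it into dyadic pieces $\chi^\Lambda$ supported where $1+|\lambda|\sim\Lambda$. By Cauchy's estimates and two integrations by parts in $\lambda$,
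\begin{equation}\label{dyadic}
|\chi^\Lambda(D)f(t)|\leq C\int_\RR\frac{\Lambda}{(1+\Lambda|t-t'|)^2}\sup_{s\in K,\ |s|^2\sim\Lambda}|F(s,t')|\,dt'
\end{equation}
for a closed sector $K$ depending on $\chi$. Lemma \ref{mulemma} gives $|F|\leq C\kappa^2|s|^{-1}+C\kappa|s|^{-2}|f|$. Hence the right side of \eqref{dyadic} is at most $C\kappa^2\Lambda^{-1/2}$, and summation yields
\begin{equation}\label{quadratic}
\|\chi(D)f\|_{L^\infty}\leq C\kappa^2 .
\end{equation}

For $\xi\in\mathcal C$ fix even functions $\chi_\xi\in C_c^\infty$ with disjoint supports and $\chi_\xi=1$ near $\pm\xi$. Define
\[
\epsilon=\max_{\xi\in\mathcal C}\|\chi_\xi(D)f\|_{L^\infty}^{1/\xi}.
\]
Then $\epsilon=o(1)$. Apply \eqref{quadratic} to $\chi=1-\sum\chi_\xi$ and absorb the term $C\kappa^2$, using $\kappa\leq\|f\|_{L^\infty}$. This gives
\begin{equation}\label{base}
\|f\|_{L^\infty}=O(\epsilon^{\xi_1}),\qquad s\mu=O(\epsilon^{\xi_1}),\qquad sF=O(\epsilon^{2\xi_1}).
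\end{equation}
In particular $\epsilon>0$. After translating time and passing to a subsequence, we may assume that
\begin{equation}\label{normalization}
|\chi_\xi(D)f(0)|\geq\tfrac12\epsilon^\xi\quad\text{for a fixed }\xi\in\mathcal C.
\end{equation}

\subsection{Expansion in harmonics}
Call a cutoff \emph{$k$-admissible} if it vanishes near $[-\xi_{k-1},\xi_{k-1}]$; every cutoff is $1$-admissible. We say that a sequence of functions $\varphi$ of $t$ has property $(\mathrm H_k)$ if, for every $k$-admissible $\chi$,
\[
\|\chi(D)\varphi\|_{L^\infty}=O(\epsilon^{\xi_k}),\qquad\text{and}\qquad \|\chi(D)\varphi\|_{L^\infty}=o(\epsilon^{\xi_k})\ \text{ if $\chi$ also vanishes near $\pm\xi_k$}.
\]
If $\varphi$ also depends on $s$, we require this uniformly on each closed sector.

Suppose that $(\mathrm H_k)$ holds, and let $\chi$ be supported in a small neighborhood of $\xi_k$ and equal to $1$ near $\xi_k$. Along a subsequence, the bounded band-limited functions $\epsilon^{-\xi_k}\chi(D)\varphi$ converge locally uniformly. The limit is bounded and has spectrum in $\{\xi_k\}$, so it equals $\varphi_{\xi_k}e^{-i\xi_kt}$. We call $\varphi_{\xi_k}$ the \emph{coefficient} of $\varphi$ at $\xi_k$. It does not depend on $\chi$. If $\varphi$ is analytic in $s$, then so is the coefficient. By a diagonal argument we may assume that all coefficients below exist.

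\begin{lemma}\label{productlemma}
Let $k\geq2$. If $\varphi$ and $\eta$ have properties $(\mathrm H_1),\dots,(\mathrm H_{k-1})$, then $\varphi\eta$ has property $(\mathrm H_k)$, and $(\varphi\eta)_{\xi_k}=\sum_{\xi_i+\xi_j=\xi_k}\varphi_{\xi_i}\eta_{\xi_j}$.
\end{lemma}
\begin{proof}
Given a small $\gamma>0$, a partition of unity in frequency yields
\[
\varphi=\sum_{i<k}(\varphi^i+\check\varphi^i)+\varphi^*.
\]
Here $\varphi^i=O(\epsilon^{\xi_i})$ has spectrum within $\gamma$ of $\pm\xi_i$, the term $\check\varphi^i=o(\epsilon^{\xi_i})$ has spectrum in $[-\xi_i,\xi_i]$, and $\varphi^*=o(\epsilon^{\xi_{k-1}})$. Decompose $\eta$ in the same way and multiply out.

Products containing $\varphi^*$ or $\eta^*$ are $o(\epsilon^{\xi_k})$, because $\xi_{k-1}+\xi_1\geq\xi_k$. Products with $\xi_i+\xi_j\leq\xi_{k-1}$ are annihilated by a given $k$-admissible $\chi(D)$ once $\gamma$ is small. All other products are $o(\epsilon^{\xi_k})$, except the terms $\varphi^i\eta^j$ with $\xi_i+\xi_j=\xi_k$. These are $O(\epsilon^{\xi_k})$, and outside $[-\xi_{k-1},\xi_{k-1}]$ their spectrum lies within $2\gamma$ of $\pm\xi_k$. Both assertions follow.
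\end{proof}

\begin{proof}[Proof of Proposition \ref{formalprop}]
We show by induction that $f$ and $s\mu$ have property $(\mathrm H_k)$ for all $k$. The same is then true of $\bar f$ and $s\tilde\mu$. The function $sF$ has property $(\mathrm H_k)$, by \eqref{base} if $k=1$, and by the induction hypothesis and Lemma \ref{productlemma} if $k\geq2$.

Let $\chi$ be $k$-admissible, and suppose first that it vanishes near $\pm\mathcal C$. Choose a $k$-admissible $\chi_*$ that equals $1$ near the support of $\chi$ and that vanishes near $\pm\xi_k$ if $\chi$ does. By \eqref{local} we may replace $G$ by $\chi_*(D)G$ in \eqref{representation}. The dyadic estimate then gives the required bounds on $\chi(D)f$. A general $k$-admissible $\chi$ differs from one of this type by terms $\chi\chi_\xi$ with $\xi\in\mathcal C$ and $\xi\geq\xi_k$. If $\chi$ vanishes near $\pm\xi_k$, only $\xi>\xi_k$ is needed. These terms contribute $O(\epsilon^\xi)$ by the definition of $\epsilon$. Thus $f$ has property $(\mathrm H_k)$.

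Next apply $\chi(D)$ to \eqref{mueq} and invert $D-1+s^2$ off the axes. This gives the bounds of $(\mathrm H_k)$ for $s\mu$ with an extra factor $\vartheta^{-1}$, which Lemma \ref{domarlemma} removes. The induction is complete.

Let $h_\xi,\tilde h_\xi,m_\xi,\tilde m_\xi$ be the coefficients of $f,\bar f,\mu,\tilde\mu$. Taking coefficients in \eqref{mueq} and in its conjugate, we obtain \eqref{formaleq} from Lemma \ref{productlemma}. This formal solution is nontrivial by \eqref{normalization}.
\end{proof}

\section{Nonexistence of nontrivial formal solutions}\label{rigiditysec}

\begin{proposition}\label{rigidityprop}
If $1/\alpha^2$ is not exceptional, then there is no nontrivial formal solution.
\end{proposition}

Suppose that there is one. Define formal series $p,y,r,n$ by
\[
p=\tau+y=-h/\alpha,\qquad r=p^2-\tau^2=2\tau y+y^2,\qquad \alpha/m=s+p+n .
\]
The series $y,r,n$ have no constant term. Substitution into \eqref{formaleq} gives
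\begin{equation}\label{neq}
\begin{gathered}
(\mathcal D-1+s^2)n=sr+w+R,\\
w:=pr+\alpha^2(y-\tilde y)-\mathcal Dy,\qquad R:=2rn+(p-s)n^2 .
\end{gathered}
\end{equation}
The quantities with a tilde are defined in the same way from $\tilde h$ and $\tilde m$. They satisfy \eqref{neq} with $\mathcal D$ replaced by $-\mathcal D$ and with the roles of $y$ and $\tilde y$ exchanged.

The coefficients of $n$ and $\tilde n$ are analytic in $\mathcal S$. So the coefficient of $z^\xi$ in $sr+w+R$ vanishes at $s=\sqrt{1-\xi}$ if $\xi<1$, and at both points $s=\pm i\sqrt{\xi-1}$ if $\xi>1$. The coefficient of $z^\xi$ in $s\tilde r+\tilde w+\tilde R$ vanishes at $s=\sqrt{1+\xi}$. Written out, these conditions are
\begin{equation}\label{conditions}
\begin{aligned}
\alpha^2\tilde y_\xi-(s+\tau)^2y_\xi&=(s+\tau)(y^2)_\xi+(yr)_\xi+R_\xi(s),& s^2&=1-\xi,\ \ s\in\mathcal S,\\
\alpha^2y_\xi-(s+\tau)^2\tilde y_\xi&=(s+\tau)(\tilde y^2)_\xi+(\tilde y\tilde r)_\xi+\tilde R_\xi(s),& s&=\sqrt{1+\xi}.
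\end{aligned}
\end{equation}
The right sides involve only exponents smaller than $\xi$. For $\xi>1$ there are three equations for two unknowns, and we will show that they are inconsistent.

\subsection{The edge of the continuous spectrum}
Suppose that $\nu$ does not exist, or that $y_\nu=\tilde y_\nu=0$. Since $\Delta\neq0$ on $\Gamma\setminus\mathcal C$, induction shows that all coefficients with exponent $\xi<2$, $\xi\neq1$, vanish. The second equation in \eqref{conditions} gives $\tilde y_1=\alpha^2y_1/(\sqrt2+\tau)^2$. Hence $y_1\neq0$, and we rescale $z$ so that $y_1=1$. Then
\[
r_1=2\tau,\qquad w_1=1-X,\qquad n_1=\frac{2\tau s+1-X}{s^2},\qquad \tilde n_1=\frac{\tilde r_1}{s+\sqrt2},
\]
where $X=\alpha^2(1+\tilde y_1)$ satisfies $\alpha^2\leq X\leq\alpha^2+\alpha^4/2$. We compute
\[
R_2(\pm i)=\tau\big((1-X)^2-4\tau^2\big)\mp i\big(4\tau^2X+(1-X)^2\big).
\]
Moreover, $r_2=2\tau y_2+1$ and $w_2=3\tau-\alpha^2(y_2+\tilde y_2)$. The two equations $\pm ir_2+w_2+R_2(\pm i)=0$ thus give
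\[
2\tau y_2=X(4\tau^2-2+X),\qquad \alpha^2(y_2+\tilde y_2)=\tau(4\alpha^2-2X+X^2)\geq2\tau\alpha^2 .
\]
Since $\tilde R_2(\sqrt3)\geq0$, the second equation in \eqref{conditions} gives $\tilde y_2\leq\alpha^2y_2/(\sqrt3+\tau)^2$. It follows that $y_2\geq\frac32\tau$. Using $X\leq\frac32(1-\tau^2)$, we arrive at
\[
3\tau^2\leq X(4\tau^2-2+X)\leq\tfrac34(1-\tau^2)(5\tau^2-1).
\]
This says that $5\tau^4-2\tau^2+1\leq0$, which is false.

\subsection{The internal mode: harmonics below the edge}
It remains to treat the case where $\nu$ exists and $(y_\nu,\tilde y_\nu)\neq(0,0)$. As $1/\nu$ is not an integer, there is an integer $N\geq1$ with
\[
N\nu<1<M\nu,\qquad M:=N+1.
\]
Because $M\nu<1+\nu$, the exponents $j\nu$ with $j\leq M$ decompose in $\Gamma$ only into multiples of $\nu$. From now on a subscript $j$ refers to the exponent $\lambda_j=j\nu$. Put
\[
s_j=\sqrt{1-\lambda_j},\qquad\tilde s_j=\sqrt{1+\lambda_j},\qquad u_j=s_j+\tau,\qquad\tilde u_j=\tilde s_j+\tau .
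\]
Thus $s_M=i\zeta$ with $\zeta>0$ and $\zeta^2<\nu$. By \eqref{nudef}, $u_1\tilde u_1=\alpha^2$ and $u_j\tilde u_j<\alpha^2$ for $2\leq j\leq N$. In particular $u_j<1$ for $j\leq N$. Since $\alpha^2\tilde y_1=u_1^2y_1$, we may rescale $z^\nu$ so that $y_1>0$ and $\tilde y_1>0$.

For $j\leq N$ let
\[
\ell_j=u_jr_j+(yr)_j,\qquad L_j=\ell_j+R_j(s_j),\qquad \tilde L_j=\tilde u_j\tilde r_j+(\tilde y\tilde r)_j+\tilde R_j(\tilde s_j).
\]
The conditions \eqref{conditions} read $L_j=\alpha^2\tilde y_j+(\lambda_j-\alpha^2)y_j$ and $\tilde L_j=\alpha^2y_j-(\lambda_j+\alpha^2)\tilde y_j$. Hence
\begin{equation}\label{Lidentity}
(\alpha^2+\lambda_j)L_j+\alpha^2\tilde L_j=\lambda_j^2y_j,\qquad \alpha^2L_j+(\alpha^2-\lambda_j)\tilde L_j=\lambda_j^2\tilde y_j .
\end{equation}

If $N\geq2$, then $\nu<1/2$. Equation \eqref{nudef} gives $\tau(s_1+\tilde s_1)(1+s_1\tilde s_1)\leq\nu^2$, and therefore
\begin{equation}\label{tausmall}
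\tau\leq\nu^2/3.6<0.07,\qquad\alpha^2>0.995\qquad(N\geq2).
\end{equation}

By induction from \eqref{neq}, for $j\leq N$ the function $n_j$ is rational, has poles only among $-s_1,\dots,-s_j$, and equals $r_j/s+O(s^{-2})$ at infinity. For $j\leq M$ the function $R_j$ is rational, vanishes at infinity, and has poles only among $-s_1,\dots,-s_{j-1}$. The same holds with tildes. So $n_j$ and $R_j$ are the Laplace transforms of exponential polynomials $\check n_j(x)$ and $\check R_j(x)$. For $j\leq N$ we have $\check n_j(0)=r_j$ and $\check n_j''-s_j^2\check n_j=\check R_j$. Write $R_j=E_j-sO_j$, where
\[
E_j(s)=\int_0^\infty\cosh(sx)\check R_j\,dx,\qquad O_j(s)=\int_0^\infty\frac{\sinh(sx)}s\check R_j\,dx .
\]
For $l\leq N$ we can solve \eqref{neq} in the form $n_l=r_l(A_l-sB_l)/d_l$, where
\begin{equation}\label{AB}
d_l=s_l^2-s^2,\qquad A_l=s_l+\frac1{r_l}\int_0^\infty(e^{-s_lx}-\cosh sx)\check R_l\,dx,\qquad B_l=1-\frac{O_l(s)}{r_l}.
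\end{equation}
We use \eqref{AB} only after showing that $r_l>0$. Inserting it into the definition of $R$, we find
\begin{align}
O_j={}&\sum_{k+l=j}\frac{r_kr_l}{d_kd_l}\Big[d_kB_l+d_lB_k+s^2B_kB_l+A_kA_l+\tau(A_kB_l+A_lB_k)\Big]\notag\\
&+2\sum_{i+k+l=j}\frac{y_ir_kr_l}{d_kd_l}B_kA_l,\label{Oformula}\\
E_j={}&\sum_{k+l=j}\frac{r_kr_l}{d_kd_l}\Big[(d_k+s^2B_k)A_l+(d_l+s^2B_l)A_k+\tau(A_kA_l+s^2B_kB_l)\Big]\notag\\
&+\sum_{i+k+l=j}\frac{y_ir_kr_l}{d_kd_l}(A_kA_l+s^2B_kB_l).\label{Eformula}
\end{align}
All summation indices are positive.

\begin{lemma}\label{positivitylemma}
For $1\leq j\leq N$ the following hold.
\begin{enumerate}[$(a)$]
\item $y_j>0$ and $\tilde y_j>0$.
\item $\tilde R_j\geq0$ on $\RR_+$, and $|\tilde R_j|\leq\tilde r_j/2$ for $\re s\geq0$.
\item $\check R_j\geq0$, $O_j(s_j)\leq r_j/2$, and $\check n_j$ is nonnegative and nonincreasing.
\end{enumerate}
Moreover, $\tilde R_M\geq0$ on $\RR_+$.
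\end{lemma}
\begin{proof}
For $j=1$ this is clear, since $R_1=\tilde R_1=0$. Let $2\leq j\leq M$ and assume $(a)$--$(c)$ for all $l<j$.

\emph{Signs.} We have
\[
\tilde n_l=\frac1{s+\tilde s_l}\bigg(\tilde r_l+\frac{\tilde R_l(s)-\tilde R_l(\tilde s_l)}{s-\tilde s_l}\bigg).
\]
By $(b)$ and the maximum principle, the difference quotient is bounded by $\tilde r_l$ for $\re s\geq0$. Hence $|\tilde n_l|\leq2\tilde r_l$ and $|s\tilde n_l|\leq2\tilde r_l$ there, and $\tilde n_l\geq0$ on $\RR_+$. From $\tilde R=\tilde n(2\tilde r-s\tilde n)+\tilde p\tilde n^2$ we conclude that $\tilde R_j\geq0$ on $\RR_+$ and that
\begin{equation}\label{tildeRbound}
|\tilde R_j|\leq(8+4\tau)\sum_{k+l=j}\big(\tilde r_k+(\tilde y\tilde r)_k\big)\tilde r_l,\qquad\re s\geq0.
\end{equation}
For $j=M$ this proves the last assertion of the lemma. Now let $j\leq N$, so that \eqref{tausmall} holds.

We have $R=rn+n(r-sn)+pn^2$, and $r_l-sn_l$ is the Laplace transform of $-\check n_l'\geq0$. Hence $\check R_j\geq0$. Both right sides in \eqref{conditions} are therefore positive. Since $u_j\tilde u_j<\alpha^2$, solving the system gives $(a)$. In particular $r_j\geq(y^2)_j$ and $\tilde r_j\geq(\tilde y^2)_j$. For $l\leq j$, \eqref{conditions} and \eqref{Lidentity} also give
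\begin{equation}\label{ybounds}
\frac{s_l^2}{\alpha^2}y_l\leq\tilde y_l\leq\frac{y_l}{1+\lambda_l},\qquad u_lr_l\leq\ell_l\leq\frac{\lambda_l^2}{\alpha^2+\lambda_l}y_l .
\end{equation}
For $k+l=j$ put $\gamma=\sqrt{\lambda_k\lambda_l}\leq1/2$. Then $s_k^2s_l^2=1-\lambda_j+\gamma^2$, so $u_ku_l\geq\gamma$.

\emph{Proof of $(b)$.} For $l<j$ we have $\lambda_l<1-\nu<\alpha^2$. Hence \eqref{ybounds} and the second identity in \eqref{Lidentity} give
\[
u_l\tilde r_l+(\tilde y\tilde r)_l\leq\frac{\ell_l}{1+\lambda_l}\leq\frac{\lambda_l^2}{\alpha^2(1+\lambda_l)}\tilde y_l .
\]
Inserting this into \eqref{tildeRbound}, we get
\[
|\tilde R_j|\leq\frac{8+4\tau}{\alpha^4}\sum_{k+l=j}\frac{\gamma^3}{(1+\gamma)^2}\tilde y_k\tilde y_l\leq\frac{8+4\tau}{18\alpha^4}(\tilde y^2)_j\leq\frac{\tilde r_j}2 .
\]

\emph{Proof of $(c)$.} Take $s=s_j$. For $l<j$ we have $0\leq\cosh s_jx-e^{-s_lx}\leq\sinh s_lx$, so \eqref{AB} and $(c)$ give $0\leq A_l\leq s_l$ and $0\leq B_l\leq1$. In the first sum of \eqref{Oformula} we have $d_k=\lambda_l$, $d_l=\lambda_k$, and $d_k+d_l+s^2=1$. So the bracket is at most $\alpha^2+(A_k+\tau)(A_l+\tau)$. In the second sum $d_l=\lambda_{i+k}$ and $d_k\geq\lambda_l$, so that sum is at most $2\sum_{k+l=j}(yr)_kA_lr_l/(\lambda_k\lambda_l)$. Together,
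\begin{equation}\label{Obound}
O_j(s_j)\leq\sum_{k+l=j}\frac{\alpha^2r_kr_l+\hat\ell_k\hat\ell_l}{\lambda_k\lambda_l},\qquad \hat\ell_l:=(A_l+\tau)r_l+(yr)_l .
\end{equation}
Here $\hat\ell_l\leq\ell_l$, and by \eqref{ybounds},
\begin{equation}\label{termwise}
\frac{\alpha^2r_kr_l+\ell_k\ell_l}{\lambda_k\lambda_l}\leq\frac{\gamma^2}{(\alpha^2+\gamma)^2}\Big(\frac{\alpha^2}\gamma+1\Big)y_ky_l=\frac\gamma{\alpha^2+\gamma}y_ky_l\leq\frac{y_ky_l}2 .
\end{equation}
Thus $O_j(s_j)\leq(y^2)_j/2\leq r_j/2$. Finally,
\[
\check n_j(x)=\big(r_j-O_j(s_j)\big)e^{-s_jx}+\int_x^\infty\frac{\sinh s_j(x'-x)}{s_j}\check R_j(x')\,dx'
\]
is nonnegative and nonincreasing.
\end{proof}

\subsection{The internal mode: the first radiating harmonic}

\begin{lemma}\label{radiatinglemma}
We have $O_M(i\zeta)<(y^2)_M$ and $E_M(i\zeta)\geq-3\tau(y^2)_M-(y^3)_M$.
\end{lemma}
\begin{proof}
Take $s=i\zeta$, so that $d_l=\lambda_{M-l}\geq\nu>\zeta^2$ for $l\leq N$. Lemma \ref{positivitylemma} gives $\int x\check R_l\,dx\leq r_l/2$. Also $-s_lx\leq e^{-s_lx}-\cos\zeta x\leq\zeta x$. Hence
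\[
0\leq A_l\leq s_l+\zeta/2,\qquad B_l\geq0 .
\]
Induction in \eqref{Oformula} shows that $O_l(i\zeta)\geq0$, that is, $B_l\leq1$. The expression $d_kB_l+d_lB_k-\zeta^2B_kB_l$ increases in each of $B_k,B_l\in[0,1]$, and for $k+l=M$ its maximum is $1$. So \eqref{Obound} also holds for $j=M$, now with $\hat\ell_l\leq\ell_l+\zeta r_l/2$. From \eqref{Eformula} we get
\begin{equation}\label{Ebound}
E_M(i\zeta)\geq-\zeta^2\bigg(\tau\sum_{k+l=M}\frac{r_kr_l}{\lambda_k\lambda_l}+\sum_{i+k+l=M}y_i\frac{r_kr_l}{\lambda_k\lambda_l}\bigg).
\end{equation}
We claim that
\begin{equation}\label{claim}
\alpha^2r_kr_l+\hat\ell_k\hat\ell_l<\lambda_k\lambda_ly_ky_l,\qquad k+l=M .
\end{equation}
This gives the bound on $O_M$. Together with \eqref{termwise} and \eqref{Ebound} it also gives the bound on $E_M$. Indeed, if $N\geq2$, then $\zeta^2<\alpha^2$. If $N=1$, then the second sum in \eqref{Ebound} is empty and $\zeta^2<1<2\alpha^2$. We prove \eqref{claim} in three cases.

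\emph{Case 1: $N=1$.} Here $A_1=s_1$, $r_1=2\tau y_1$, and $L_1=\tilde L_1=2\tau u_1y_1$. So \eqref{Lidentity} gives $2\tau u_1(2\alpha^2+\nu)=\nu^2$. Consequently
\[
\frac{(\alpha^2+u_1^2)r_1^2}{\nu^2y_1^2}=\frac{2\tau\tilde u_1+2\tau u_1}{2\alpha^2+\nu}<1,
\]
because $\tau\tilde u_1\leq u_1\tilde u_1=\alpha^2$ and $2\tau u_1<\nu$.

\emph{Case 2: $k,l\geq2$.} Then $s_l^2=\lambda_k-\zeta^2\geq\lambda_k/2\geq\zeta^2$, and likewise with $k$ and $l$ exchanged. Hence $\hat\ell_k\leq\frac32\ell_k$, $\hat\ell_l\leq\frac32\ell_l$, and $u_ku_l\geq\gamma/2$, where $\gamma=\sqrt{\lambda_k\lambda_l}\leq3/4$. By \eqref{ybounds}, the ratio of the two sides of \eqref{claim} is at most
\[
\frac{2\alpha^2\gamma+\frac94\gamma^2}{(\alpha^2+\gamma)^2}.
\]
This is less than $1$, because $\frac54\gamma^2<\alpha^4$.

\emph{Case 3: $N\geq2$ and $\{k,l\}=\{1,N\}$.} If $i+i'=N$, then $s_i^2s_{i'}^2=1-\lambda_N+\lambda_i\lambda_{i'}\geq\nu(1-\nu)$. By \eqref{ybounds},
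\[
\alpha^2\tilde L_N\geq\alpha^2\tilde s_N(\tilde y^2)_N\geq\tilde s_N\nu(1-\nu)(y^2)_N .
\]
Also $L_N\geq3\tau(y^2)_N$. Divide the first identity in \eqref{Lidentity} by $\lambda_N<1$ and use \eqref{tausmall}. This gives
\[
\lambda_Ny_N\geq\big(3\tau(1+\alpha^2)+\sqrt2\,\nu(1-\nu)\big)(y^2)_N\geq\frac{5\tau}\nu(y^2)_N .
\]
Since $r_1=2\tau y_1$ and $\lambda_N\geq2\nu$, it follows that
\[
\frac{r_1r_N}{\nu\lambda_Ny_1y_N}\leq\frac{4\tau^2}{\nu\lambda_N}+\frac25\leq0.44,\qquad
\frac{r_1\ell_N}{\nu\lambda_Ny_1y_N}\leq\frac{2\tau}{\nu(1+\alpha^2)}\leq0.14 .
\]
As $\zeta/2\leq0.36$ and $\hat\ell_1=u_1r_1\leq r_1$, the ratio of the two sides of \eqref{claim} is at most $0.44+0.14+0.36\cdot0.44<1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rigidityprop}]
Only the case of the internal mode remains. The function $sr_M+w_M+R_M(s)$ vanishes at $s=\pm i\zeta$, so
\[
r_M=O_M(i\zeta),\qquad w_M+E_M(i\zeta)=0 .
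\]
Since $r_M=2\tau y_M+(y^2)_M$, the first equation and Lemma \ref{radiatinglemma} give $y_M<0$. We have
\[
w_M=(\tau^2-\zeta^2)y_M-\alpha^2\tilde y_M+3\tau(y^2)_M+(y^3)_M,
\]
so the second equation and Lemma \ref{radiatinglemma} give $\alpha^2\tilde y_M\geq(\tau^2-\zeta^2)y_M$. By \eqref{conditions} and Lemma \ref{positivitylemma}, $\alpha^2y_M\geq\tilde u_M^2\tilde y_M$. Hence
\[
\big(\alpha^4-\tilde u_M^2(\tau^2-\zeta^2)\big)y_M\geq0 .
\]
The first factor is positive. This is clear if $\zeta\geq\tau$, and otherwise
\[
\tilde u_M^2(\tau^2-\zeta^2)\leq(\sqrt2+\tau)^2(1+\zeta^2/2)(\tau^2-\zeta^2)\leq(\sqrt2+\tau)^2\tau^2<\alpha^4 .
\]
Thus $y_M\geq0$, a contradiction.
\end{proof}

\section{Long-time asymptotics}\label{asymsec}

\subsection{Proof of Theorem \ref{stabilityth}}\label{stabilityproof}
By Propositions \ref{formalprop} and \ref{rigidityprop}, there is a $\delta>0$ such that every limit of a solution satisfying \eqref{small} has $h_\infty\equiv c$. The translates of $h$ are precompact in $L^2(0,1)$ by Lemma \ref{orbitallemma}, so \eqref{neumannconv} follows.

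To prove \eqref{localconv}, let $t_n\to\infty$. Pass to a subsequence that defines a limit and along which $v(\cdot,t_n)$ converges to some $V$, weakly in $H^1$ and locally uniformly. We must show that $V=Q$. The limiting $t$-part has constant coefficients, with eigenvalues $0$ and $1-s^2$. Since $\psi_\infty$ is bounded in $t\in\RR$, it is a multiple of the null vector $(\alpha,s+\tau)^T$. The functions $\psi(x,t_n)$ converge to a bounded solution of the $x$-part with potential $V$. By \eqref{jostbounds} this solution is nonzero when $\re s$ is large. Two independent solutions have a Wronskian proportional to $e^{sx}$, so it is a multiple of the solution $\psi_V$ of Lemma \ref{jostlemma}. Hence $V$ and $Q$ have the same Weyl function $m_0$.

We finish with the classical Borg--Marchenko argument. Let $\Psi_V(x,s)$ be the fundamental matrix of the $x$-part with $\Psi_V(0,s)=I$, and let $e_1=(1,0)^T$. The matrix with columns
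\[
Y_V=\big(e^{-sx}\Psi_Ve_1,\ \psi_V(x)/a_V(0)\big)
\]
has determinant $1$. For fixed $x$ it is bounded when $\re s$ is large and tends to $I$ as $s\to+\infty$. Equality of the Weyl functions gives $Z:=\Psi_V\Psi_Q^{-1}=Y_VY_Q^{-1}$. The entire function $Z(x,\cdot)$ is also bounded on vertical strips, and it satisfies $\det Z=1$ and $Z(x,-\bar s)^*=Z(x,s)^{-1}$. By Liouville's theorem $Z=I$, so $V=Q$. \qed

\subsection{Proof of Theorem \ref{switchth}}\label{switchproof}
For $(a)$, Lemma \ref{adiabaticlemma} gives $\|v(\cdot,t_0)-Q\|_{H^1}\leq C/t_0$. Since $g=\alpha$ for $t\geq t_0$, Theorem \ref{stabilityth} applies from time $t_0$ on. For $(b)$ we have $\alpha>1$, and \eqref{identities} gives $\dot{\mathcal P}\geq\alpha^2(\alpha^2-1)>0$ for $t\geq t_0$. Since $|\mathcal P|\leq\|v\|_{H^1}^2$, the claim follows. \qed

\appendix

\section{Energy estimates}\label{energyapp}

Let $\mathcal E(v)=\int_0^\infty(|v_x|^2+|v|^2-|v|^4)\,dx$ and $\mathcal P(v)=\im\int_0^\infty\bar vv_x\,dx$. Global solutions of \eqref{veq} satisfy
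\begin{equation}\label{identities}
\dot{\mathcal E}=-2\re(\bar h\dot g),\qquad\dot{\mathcal P}=|h|^2+|g|^4-|g|^2-\im(\bar g\dot g).
\end{equation}
For $0\leq\beta\leq\alpha<1$, let $Q_\beta=\beta/(\cosh x+\sqrt{1-\beta^2}\sinh x)$. This is a stationary solution with boundary value $\beta$, and $Q_\alpha=Q$. The operator $-\partial_x^2+1-6\sech^2x$ is nonnegative on $H_0^1(\RR_+)$, because it has the positive null function $\sech x\tanh x$. Since $Q_\beta\leq\alpha\sech x$, it follows that
\begin{equation}\label{coercive}
\mathcal E(Q_\beta+\eta)-\mathcal E(Q_\beta)\geq\tau^2\|\eta\|_{H^1}^2-C\|\eta\|_{H^1}^3,\qquad\eta\in H_0^1,\ \ \|\eta\|_{H^1}\leq1 .
\end{equation}

\begin{lemma}\label{orbitallemma}
If \eqref{small} holds with $\delta$ small, then for all $t\geq0$,
\[
\|v(\cdot,t)-Q\|_{H^1}\leq C\delta^{1/2},\qquad\int_t^{t+1}|h-c|^2\leq C\delta^{1/2}.
\]
Moreover, the set $\{h(t+\cdot):t\geq0\}$ is precompact in $L^2(0,1)$.
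\end{lemma}
\begin{proof}
Note that $|g-\alpha|\leq\delta$. As long as $\|v-Q\|_{H^1}\leq1$, the second identity in \eqref{identities} bounds $h$ in $L^2$ on intervals of length at most one. The first identity then gives $|\mathcal E(v)-\mathcal E(Q)|\leq C\delta$. Apply \eqref{coercive} to $\eta=v-Q-(g-\alpha)e^{-x}$. A continuity argument yields the first bound.

Now \eqref{identities} gives $\int_t^{t+1}|h|^2=c^2+O(\delta^{1/2})$. Integrating \eqref{veq} against $e^{-x}$ and comparing with $Q$, we get $\int_t^{t+1}h=c+O(\delta^{1/2})$. The second bound follows.

For the compactness, note that $\eta=v-ge^{-x}$ solves $i\eta_t+\eta_{xx}=k(t)e^{-x}+k_0(x,t)$ with $\eta(0,t)=0$. Here $k$ is bounded, and $\eta$ and $k_0$ are bounded in $H_0^1$. The free Dirichlet evolution of a function with sine transform $\hat\eta_0$ has Neumann value $\frac2\pi\int_0^\infty\xi e^{-i\xi^2t}\hat\eta_0(\xi)\,d\xi$. By Plancherel's theorem in the variable $\xi^2$, this defines a bounded map $H_0^1\to H^{1/4}(\RR)$. For $\eta_0=e^{-x}$ the Neumann value is $O(1+t^{-1/2})$. Multiplication by the indicator of a half-line is bounded on $H^{1/4}$. So Duhamel's formula writes $h(t+\cdot)$ on $(0,1)$ as the sum of a function bounded in $H^{1/4}$ and the convolution of a bounded function with a fixed $L^1$ kernel. Both families are precompact in $L^2(0,1)$.
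\end{proof}

\begin{lemma}\label{adiabaticlemma}
In the setting of Theorem \ref{switchth} with $\alpha<1=\omega$, we have $\|v(\cdot,t_0)-Q\|_{H^1}\leq C/t_0$ for large $t_0$.
\end{lemma}
\begin{proof}
Put $\eta=v-Q_{g(t)}\in H_0^1$, $G=\mathcal E(v)-\mathcal E(Q_g)$, and $Z=\partial_\beta Q_\beta|_{\beta=g}$. By \eqref{identities}, $\dot G=-2\dot g\,\re\eta_x(0,t)$. The function $Z$ satisfies $-Z''+Z-6Q_g^2Z=0$ and $Z(0)=1$. Let $J=\int_0^\infty Z\,\im\eta\,dx$. Integrating the real part of \eqref{veq} against $Z$ gives, while $\|\eta\|_{H^1}$ is small,
\[
\dot J=-\re\eta_x(0,t)+O\big(\|\eta\|_{H^1}^2+t_0^{-1}\|\eta\|_{H^1}\big).
\]
By \eqref{coercive}, if $C_1$ is large, then $\Theta=G-2\dot gJ+C_1t_0^{-2}$ is comparable to $\|\eta\|_{H^1}^2+t_0^{-2}$. The boundary terms cancel in $\dot\Theta$, and $\dot\Theta\leq C\Theta/t_0$. Since $\eta(\cdot,0)=0$, Gr\"onwall's inequality and a continuity argument give $\Theta\leq Ct_0^{-2}$ on $[0,t_0]$.
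\end{proof}

\section{Breather solutions}\label{breatherapp}

We prove Theorem \ref{breatherth}. If $v(0,t)=\alpha$ and $h$ is real, then at $x=0$ the traceless part of $\mathsf H$ is $\mathsf K+h\sigma_1$, where
\[
\mathsf K(s)=\Big(\frac{1-s^2}2-\alpha^2\Big)\sigma_3+is\alpha\sigma_2,\qquad\mathsf K\sigma_1=-\sigma_1\mathsf K,\qquad\mathsf K^2=\frac{(1-s^2)^2}4-c^2 .
\]
Let $\ell=\sqrt{c^2-\varkappa^2/4}$, and let $\varphi$ solve $\dot\varphi=2c+2\ell\sin\varphi$ with $\varphi(0)=\pi/2$. Define
\[
\mathsf G(s,t)=\mathsf K(s)+i\ell e^{i\varphi\sigma_1},\qquad\hat h=-c-2\ell\sin\varphi=c-\dot\varphi .
\]
The anticommutation relation gives
\begin{equation}\label{intertwine}
i\mathsf G_t=(\mathsf K+\hat h\sigma_1)\mathsf G-\mathsf G(\mathsf K+c\sigma_1)
\end{equation}
and
\[
\mathsf G(s)\mathsf G(-\bar s)^*=-\det\mathsf G(s)\,I=\tfrac14\big((1-s^2)^2-\varkappa^2\big)I .
\]
Since $\varkappa<2\alpha\tau\leq1$, the numbers $s_\pm=\sqrt{1\pm\varkappa}$ are positive. The matrices $\mathsf G(s_\pm,t)$ and $\mathsf G(-s_\pm,t)$ have rank one, and their kernels are orthogonal to each other. Let $\psi_\pm(x,t)$ be nonzero solutions of \eqref{lax} on $\RR^2$ with $v=Q$, $s=s_\pm$, and $\psi_\pm(0,0)\in\ker\mathsf G(s_\pm,0)$. By \eqref{intertwine}, $\psi_\pm(0,t)\in\ker\mathsf G(s_\pm,t)$ for all $t$.

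We now use the twofold Darboux transformation \cite{MS1991}. There is a unique matrix polynomial $\mathsf D=s^2I+\mathsf D_1(x,t)s+\mathsf D_0(x,t)$ such that $\mathsf D(s_\pm)\psi_\pm=0$ and $\mathsf D(-s_\pm)\psi_\pm^\perp=0$. The function $v_1=Q+(\mathsf D_1)_{12}$ is a multi-soliton solution of the equation in \eqref{veq}; in particular it is smooth and of Schwartz class in $x$. The matrix $\mathsf D$ intertwines the Lax pairs of $Q$ and $v_1$.

By uniqueness, $\mathsf D=-2\sigma_3\mathsf G$ at $x=0$. So by \eqref{intertwine} the traceless part of $\mathsf H$ for $v_1$ at $x=0$ is $\sigma_3(\mathsf K+\hat h\sigma_1)\sigma_3$. This means that $v_1(0,t)=-\alpha$ and $\partial_xv_1(0,t)=-\hat h(t)$.

The function $Y=-1/\dot\varphi$ satisfies $\ddot Y+\varkappa^2Y=2|c|$, with $\dot Y(0)=0$ and $Y(0)=(2|c|+2\ell)/\varkappa^2$. Hence
\[
\hat h=c+\frac{\varkappa^2}{2|c|+2\ell\cos\varkappa t},
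\]
and $u=-e^{it}v_1(\pm x,t)$ satisfies \eqref{breather}. All Fourier coefficients of $\hat h$ of nonzero order are different from zero. So the almost periodic function $u_x(0,\cdot)$ contains the frequencies $1+\varkappa$ and $1-\varkappa$. If $\varkappa$ is irrational, these are incommensurable, and $u_x(0,\cdot)$ is not asymptotic to a periodic function. \qed

\end{document}
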